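\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U_Q}
\newcommand{\Ud}{\dot{\mathcal U}_Q}
\newcommand{\Uq}{\dot{\mathbf U}}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Com}{\mathsf{Com}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[A short construction of the categorified Lusztig operators]{A short construction of the categorified internal braid group operators}
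\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Lusztig's braid group operators on a simply-laced quantum group lift to explicit 2-functors on the categorified quantum group. The proof derives the necessary properties of the Rickard complex from one null-homotopy, and no defining relation has to be checked.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Uq$ be the idempotented quantum group of a simply-laced Kac--Moody algebra $\mathfrak g$. For each node $i$ of the Dynkin diagram, the quantum Weyl group element
\[
\mathsf t_i1_\lambda=\sum_{a-b=\lambda_i}(-q)^bF_i^{(a)}E_i^{(b)}1_\lambda
\]
acts on integrable modules. Lusztig's automorphism $T'_{i,+1}$ of $\Uq$ is characterized by the rule $\mathsf t_i\,u=T'_{i,+1}(u)\,\mathsf t_i$ \cite[Chapter 37]{Lu}. The algebra $\Uq$ is categorified by the 2-category $\Ud$ of Khovanov--Lauda and Rouquier \cite{KL,R}, and $\mathsf t_i$ by the Rickard complex $\Theta$ of Chuang--Rouquier \cite{CR}. The formulas for $T'_{i,+1}$ contain signs, so a lift of this operator should take values in the homotopy 2-category $\Com(\Ud)$ of bounded complexes.

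\subsection{Categorifying \texorpdfstring{$T'_{i,+1}$}{T'}}
We reprove the main theorem of Abram, Lamberto-Egan, Lauda and Rose \cite[Theorem 1.1]{ALLR}. The ground field, the scalars $Q$ and the compatible bubble parameters are arbitrary.

\begin{thm}\label{thm:main}
For each node $i$ there is an explicitly defined graded, additive, linear 2-functor
\[
\T'_{i,+1}\colon\Ud(\mathfrak g)\to\Com(\Ud(\mathfrak g))
\]
which induces $T'_{i,+1}$ on Grothendieck groups.
\end{thm}

On 1-morphisms the 2-functor is given by the same complexes as in \cite{ALLR}. On 2-morphisms it is given by one finite formula, \eqref{eq:T2}, in place of a table. Appendix~\ref{app} shows that the table of \cite{ALLR} describes the same 2-functor, up to rescaling crossings, cups and caps.

\subsection{Earlier proofs}
The proof in \cite{ALLR} assigns a chain map to each generating 2-morphism. It then verifies every defining relation up to homotopy, for every position of the labels relative to $i$. The cubic relation alone has 27 cases.

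McNamara \cite{M} defines the operator as conjugation by $\Theta$. That definition is brief, but it has two substantial inputs. One is Vera's theorem \cite{V} that $\Theta$ is invertible and intertwines $\E_i$ with $\F_i$. Its proof computes the cohomology of $\Theta$ in every simple 2-representation of $\mathfrak{sl}_2$, and then applies a faithfulness theorem that rests on the classification of indecomposable 1-morphisms. The other input is a rank two computation, for which \cite{M} refers to \cite{ALLR,CK}.

\subsection{The approach through Rickard complexes}
As in \cite{M}, and as suggested by the compatibility announced in \cite[Theorem 1.4]{ALLR}, we define the 2-functor by moving 1-morphisms past $\Theta$. However, we assume no result about Rickard complexes or 2-representations. Let $\Theta_n$ be the complex with terms $\F_i^{(a)}\E_i^{(b)}$, $a-b=n$, so that $\Theta\one_\lambda=\Theta_{\lambda_i}\one_\lambda$. There are three steps.
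\begin{enumerate}
\item The extended $\mathfrak{sl}_2$ relation, turned on its side, shows that $\Theta_n\one_\lambda$ is contractible for $n>\lambda_i$.
\item We apply this to both the rows and the columns of a double complex with terms $\E_i^{(r)}\F_i^{(a)}\E_i^{(b)}$, modelled on Lusztig's triple sum \cite[5.2.1]{Lu}. With the Serre relation, this moves every generator past $\Theta$.
\item The same double complex and a Koszul complex show that composition with $\Theta$ is fully faithful. All relations are then preserved automatically.
\end{enumerate}

Several ingredients have precedents. Complexes like $\Theta_n$ were used by Cautis \cite[\S4]{C}. The contractibility in step (1) and Proposition~\ref{prop:double}(b) have analogues for singular Soergel bimodules \cite[Proposition 2.31]{HRW} and for foams \cite[Proposition 3.6]{Wa}, and Proposition~\ref{prop:double}(a) is also known in those settings. Homotopies made of dotted caps appear in \cite{CLS,HRW}. The sequence \eqref{eq:serreterm} is a form of the categorified Serre relation of Khovanov--Lauda and Rouquier. Recovering statements in $\Ud$ from quotients with bounded weights is also the strategy of \cite{V}. To our knowledge, the new points are the double complex argument, the proof of full faithfulness, and the formula \eqref{eq:T2}.

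\section{The quantum group and Lusztig's operators}

Fix a simply-laced root datum with nodes $I$ and simple roots $\alpha_\ell$, and fix $i\in I$. For a weight $\lambda$ write $\lambda_i=\la h_i,\lambda\ra$ and $s_i\lambda=\lambda-\lambda_i\alpha_i$. Throughout, $j$ is a node with $i\cdot j=-1$, $k$ is a node with $i\cdot k=0$, and $\ell$ is any node.

The automorphism $T'_{i,+1}$ sends $1_\lambda$ to $1_{s_i\lambda}$, and by \cite[41.1.2]{Lu} it acts on generators by
\begin{equation}\label{eq:lusztig}
\begin{aligned}
E_i1_\lambda&\mapsto-q^{-2-\lambda_i}F_i1_{s_i\lambda},&
F_i1_\lambda&\mapsto-q^{\lambda_i}E_i1_{s_i\lambda},\\
E_j1_\lambda&\mapsto(E_jE_i-qE_iE_j)1_{s_i\lambda},\quad&
F_j1_\lambda&\mapsto(F_iF_j-q^{-1}F_jF_i)1_{s_i\lambda},\\
E_k1_\lambda&\mapsto E_k1_{s_i\lambda},&
F_k1_\lambda&\mapsto F_k1_{s_i\lambda}.
\end{aligned}
\end{equation}
We need one consequence of the Serre relation. The elements $u_r=F_i^rF_jF_i^{a-r}$ satisfy $u_{r+1}=[2]u_r-u_{r-1}$, so $u_a=[a]u_1-[a-1]u_0$. Dividing by $[a]!$ gives
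\begin{equation}\label{eq:serre}
F_iF_jF_i^{(a-1)}=F_i^{(a)}F_j+[a-1]F_jF_i^{(a)}\qquad(a\ge1).
\end{equation}

\section{The categorified quantum group}

\subsection{The 2-category \texorpdfstring{$\U$}{U}}
As in \cite{ALLR}, $\U$ is the cyclic 2-category of \cite{BHLW} over a field $\Bbbk$, with scalars $t_{\ell\ell'}\in\Bbbk^\times$ and bubble parameters $c_{\ell,\lambda}\in\Bbbk^\times$. Its Karoubi envelope is $\Ud$. Isotopic diagrams are equal. A diagram of degree $t$ from $X$ to $Y$ is a 2-morphism $X\to Y\la t\ra$, and $\la1\ra$ decategorifies to $q$. We omit identity strands and grading shifts when they play no role, and write $\otimes$ for the horizontal composite of two 2-morphisms.

Put $\E=\E_i$ and $\F=\F_i$. Let $x$ and $y$ be the dots on $\E$ and $\F$, and let $\tau$ denote an upward or downward crossing. The cup $\eta\colon\one_\lambda\to\F\E\one_\lambda$ and the cap $\varepsilon\colon\F\E\one_\lambda\to\one_\lambda$ have degree $1+\lambda_i$. The cup $\eta'\colon\one_\lambda\to\E\F\one_\lambda$ has degree $1-\lambda_i$. We use the following relations from \cite{BHLW}.

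\smallskip\noindent\emph{NilHecke relations.} The nilHecke algebra $NH_n$ acts on $\E^n$. With strands numbered from the left, $\tau x_1-x_2\tau=1=x_1\tau-\tau x_2$.

\smallskip\noindent\emph{Mixed relations.} Let $\ell\ne i$. Dots slide through $i\ell$-crossings, and the crossings $\F_\ell\F^n\to\F^n\F_\ell$ and $\F_\ell\E^n\to\E^n\F_\ell$ commute with $NH_n$. The crossings $\F_\ell\E\to\E\F_\ell$ and $\E\F_\ell\to\F_\ell\E$ are mutually inverse. The double crossing of $\F$ with $\F_k$ is $t_{ik}$. That of $\F$ with $\F_j$ is $t_{ij}y+t_{ji}z$, where $z$ is the dot on $\F_j$.

\smallskip\noindent\emph{Relations for $\mathfrak{sl}_2$.} Let $B_r$ be the counterclockwise $i$-bubble of degree $2r$, real or fake, in a region of weight $\nu$. Then $B_r=0$ for $r<0$, and $B_0=c_{i,\nu}^{-1}$, which is unchanged by $\nu\mapsto\nu+\alpha_i$. For $m\ge0$,
\begin{align}
\varepsilon x^m\eta&=B_{\nu_i+m+1}&&\text{on }\one_\nu,\label{eq:bubble}\\
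(\varepsilon\E)(x_1^m\tau)(\eta\E)&=\sum_{r+v=\nu_i+m}B_rx^v&&\text{on }\one_\nu\E,\label{eq:curl}\\
(\F\varepsilon\E)(\tau\otimes\tau)(\F\eta\E)+\eta\varepsilon&=\sum_{u+r+v=\nu_i-1}y^uB_rx^v&&\text{on }\F\one_\nu\E.\label{eq:sl2}
\end{align}
All summation indices are nonnegative. Equation \eqref{eq:curl} is the curl relation, and \eqref{eq:sl2} is the extended $\mathfrak{sl}_2$ relation on $\E\F\one_\nu$ rotated by a quarter turn. Unrotated, that relation exhibits $\E\F\one_\nu$ as a summand of a direct sum of $\F\E\one_\nu$ and shifts of $\one_\nu$.

\smallskip
We also use three standard facts.
\begin{enumerate}
\item[(S1)] Let $X,Y$ be words in the generating 1-morphisms. For each matching of their letters that respects labels and orientations, choose a diagram without closed components in which no strand crosses itself and no two strands cross twice. These diagrams, decorated with dots and with bubbles of positive degree, span the 2-morphisms from $X$ to shifts of $Y$. See \cite[Proposition 3.11]{KL}, and \cite[\S8]{BE} for general $Q$. In particular $\Ud$ is Krull--Schmidt, so a 1-morphism with class $0$ is zero.
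\item[(S2)] $K_0(\Ud)$ is the integral form of $\Uq$ \cite{KL,We}. The 2-category $\Com(\Ud)$ is idempotent complete \cite[\S3]{BKL}, and the Euler characteristic identifies its Grothendieck group with $K_0(\Ud)$ \cite{Ro}.
\item[(S3)] A closed circle labelled by a divided power is a nonzero scalar if it has degree zero \cite[\S4.5]{KLMS}. (The $i$-coloured diagrams of $\U$ obey the relations of \cite{KLMS} after rescaling cups and caps.)
\end{enumerate}

\subsection{Symmetries}
Inspection of the defining relations gives two degree-preserving symmetries, going back to \cite[\S3.3]{KL}.
\begin{itemize}
\item $\omega$ reverses orientations, negates weights, and negates crossings of equally labelled strands.
\item $\rho$ reflects in a vertical axis and reverses orientations. It fixes weights and reverses horizontal composition.
\end{itemize}
Both exchange $\E_\ell$ with $\F_\ell$. The symmetry $\omega$ replaces $c_{\ell,\lambda}$ by $c_{\ell,-\lambda}^{-1}$. This is harmless, since we prove every statement for all bubble parameters.

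\subsection{Divided powers}
Let $P=\Bbbk[x_1,\dots,x_n]$ and $S=P^{S_n}$. Recall that $NH_n=\bigoplus_{w\in S_n}\tau_wP=\End_S(P)$, where $\tau_r$ acts by the Demazure operator $\partial_r$ \cite{KLMS,R}. Hence $P\mapsto\E^n$ extends to an additive functor on finitely generated free graded $S$-modules. Up to shift, it sends $P^{S_a\times S_b}$ to $\E^{(a)}\E^{(b)}$, and likewise for more factors. Inclusions and Demazure operators give the \emph{splits} and \emph{merges}
\[
\Delta\colon\E^{(a+b)}\to\E^{(a)}\E^{(b)},\qquad\mu\colon\E^{(a)}\E^{(b)}\to\E^{(a+b)}.
\]
They have degree $-ab$ and are coassociative and associative. The full split $\E^{(n)}\to\E^n$ is the joint kernel of the crossings, and the full merge is their joint cokernel. Negative divided powers are zero.

For $\E\E^{(n-1)}$ the merge is $\partial_{n-1}\cdots\partial_1$. Writing $h_r$ for the complete symmetric polynomials, we get for $n\ge1$
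\begin{align}
\mu x_1^v\Delta&=h_{v-n+1}&&\text{on }\E^{(n)},\label{eq:digon}\\
\Delta\mu&=(\E\mu)\,\tau_1\,(\E\Delta)&&\text{on }\E\E^{(n)}.\label{eq:square}
\end{align}
Since $1,x_1,\dots,x_1^{n-1}$ is an $S$-basis of $P^{S_1\times S_{n-1}}$, equation \eqref{eq:digon} shows that
\begin{equation}\label{eq:coords}
(\mu x_1^v)_{0\le v<n}\colon\E\E^{(n-1)}\to\textstyle\bigoplus_v\E^{(n)}\quad\text{is an isomorphism.}
\end{equation}
The same statements hold, up to sign, with the thin strand on the right.

Rotating by a half turn gives $\F^{(n)}$, its merges and splits, and the rotated forms of these statements. Merges are determined by the cokernel property, so $\omega$ and $\rho$ take merges to merges.

\begin{lem}\label{lem:koszul}
For $m\ge1$ the complex
\[
K_m=\bigl(\E^{(m)}\to\E\E^{(m-1)}\to\E^{(2)}\E^{(m-2)}\to\dots\to\E^{(m)}\bigr),
\]
whose differential splits a strand off the right factor and merges it into the left factor, is contractible. So is the complex $K'_m$ in which strands move from left to right.
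\end{lem}

\begin{proof}
View $\E^{(r)}\E^{(m-r)}$ as a subquotient of $\E^m$, taking the cokernel of $\tau_1,\dots,\tau_{r-1}$ and the kernel of $\tau_{r+1},\dots,\tau_{m-1}$. The differentials are then induced by the identity. It suffices to show that the corresponding bounded complex of free $S$-modules is exact. For this we may replace $P$ by the left module $NH_m\cong P^{\oplus m!}$.

On $NH_m$, the kernel and the image of $\tau_s$ both equal the sum of the $\tau_wP$ for which $s$ is a left descent of $w$. So $\tau_wP$ contributes only if the descent set of $w$ is $\{t,\dots,m-1\}$ for some $1\le t\le m$. It then contributes exactly to the terms $r=t-1$ and $r=t$, joined by the identity. The proof for $K'_m$ is the mirror image.
\end{proof}

\subsection{Complexes}
We use cochain complexes, and $[1]$ lowers homological degrees by one. Besides bounded complexes we use complexes that are bounded below. Their horizontal composites involve only finite sums.

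\begin{lem}\label{lem:hom}
(a) A first quadrant double complex with contractible columns has a contractible total complex.

(b) A termwise split surjection of complexes with contractible kernel is a homotopy equivalence.
\end{lem}

\begin{proof}
(a) Let $D$ be the total differential and let $H$ contract the columns. The chain map $U=DH+HD$ differs from the identity by a map that raises the column index. So $U$ is unipotent in each degree, and $HU^{-1}$ is a contraction.

(b) If $s$ is a termwise section and $H$ contracts the kernel, then $s-H(ds-sd)$ is a section which is a chain map. It is therefore a homotopy inverse.
\end{proof}

\subsection{Large weights}
Let $J_N$ be the span of the 2-morphisms that factor through some $W\one_\nu Z$, where $W$ is a word in $\E$ and $\F$, $\nu_i\ge N$, and $Z$ is any 1-morphism. This is an ideal in each Hom-category, stable under composing with $\E$ and $\F$ on the left.

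\begin{lem}\label{lem:large}
For fixed 1-morphisms $X,Y$ we have $J_N\cap\Hom(X,Y)=0$ for $N\gg0$.
\end{lem}

\begin{proof}
We may assume that $X$ and $Y$ are shifts of words with target $\lambda$. A word $\one_\lambda W\one_\nu$ is a summand of a sum of shifts of words $\F^p\E^{p'}$, and these have $2p\ge\nu_i-\lambda_i$. So it suffices to show that every composite $X\to\F^pZ\to Y$ vanishes once $p$ is large, independently of $Z$.

By biadjointness such a composite equals
\[
X\xrightarrow{\text{cups}}\F^p\E^pX\xrightarrow{\F^pg}\F^p\E^pY\xrightarrow{\text{caps}}Y
\]
for some $g\colon\E^pX\to\E^pY$ of degree $-2p(p+\lambda_i)$. The diagrams in (S1) from $\E^pX$ to $\E^pY$ have $p+O(1)$ strands, so their crossings contribute degree at least $-p^2-O(p)$. A strand that turns back must end on $X$ or $Y$. So the diagrams can be chosen with $O(1)$ cups and caps, each of degree $O(p)$. Hence a nonzero $g$ has degree at least $-p^2-O(p)$, and $g=0$ for large $p$.
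\end{proof}

\section{Defining the categorical Lusztig operator}

From now on we write $\T$ for $\T'_{i,+1}$.

\subsection{\texorpdfstring{$\T$}{T} on objects and 1-morphisms}
Set $\T(\lambda)=s_i\lambda$ and $\T(\one_\lambda)=\one_{s_i\lambda}$. With homological degree zero underlined, set
\begin{equation}\label{eq:T1}
\begin{aligned}
\T(\E\one_\lambda)&=\F[1]\la-2-\lambda_i\ra,&
\T(\F\one_\lambda)&=\E[-1]\la\lambda_i\ra,\\
\T(\E_j\one_\lambda)&=\bigl(\underline{\E_j\E}\xrightarrow{\tau}\E\E_j\la1\ra\bigr),\quad&
\T(\F_j\one_\lambda)&=\bigl(\F_j\F\la-1\ra\xrightarrow{\tau}\underline{\F\F_j}\bigr),\\
\T(\E_k\one_\lambda)&=\E_k,&
\T(\F_k\one_\lambda)&=\F_k.
\end{aligned}
\end{equation}
All these complexes have source $s_i\lambda$. Extend $\T$ to the 1-morphisms of $\U$ by composition, shifts and direct sums.

\subsection{Rickard complexes}
For $n\in\Z$, let $\Theta_n\one_\lambda$ be the complex whose term in homological degree $b$ is
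\[
\Theta_n^b\one_\lambda=\F^{(n+b)}\E^{(b)}\one_\lambda\la b(1+\lambda_i-n)\ra.
\]
The differential $d=(\mu\otimes\mu)\eta$ inserts a cup between the two factors and merges its ends into them. To see that $d^2=0$, insert $1=\tau x_1-x_2\tau$ on the two new upward strands. The first term is killed by the merge. In the second term, $\tau$ slides around the cups and is killed by the other merge.

The \emph{Rickard complex} is $\Theta\one_\lambda=\Theta_{\lambda_i}\one_\lambda\colon\lambda\to s_i\lambda$. Up to overall shifts, $\rho$ takes $\Theta_n\one_\lambda$ to $\one_\lambda\Theta_{-n}$, so it takes Rickard complexes to Rickard complexes. The next two propositions are proved in Section~\ref{sec:proof}.

\begin{prop}\label{prop:move}
For each generating 1-morphism $X$ there is an explicit homotopy equivalence $\phi_X\colon\Theta X\to\T(X)\Theta$, with an explicit homotopy inverse.
\end{prop}

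\begin{prop}\label{prop:ff}
For bounded complexes $X,Y$ with the same source and target, the maps
\[
\Hom(X,Y)\to\Hom(\Theta X,\Theta Y),\qquad\Hom(X,Y)\to\Hom(X\Theta,Y\Theta)
\]
on homotopy classes of chain maps are bijective.
\end{prop}

We extend $\phi$ to all 1-morphisms of $\U$ by shifts, direct sums, $\phi_{\one_\lambda}=1$, and
\begin{equation}\label{eq:phi}
\phi_{XX'}=(\T(X)\phi_{X'})\circ(\phi_XX').
\end{equation}

\subsection{\texorpdfstring{$\T$}{T} on 2-morphisms}
We first write down the inverse of $g\mapsto g\Theta$. Let $X,Y$ be bounded complexes and let $f\colon X\Theta\one_\lambda\to Y\Theta\one_\lambda$ be a map of any homological degree. Let $f_b\colon X\Theta^b\to Y\Theta^b$ be its diagonal blocks. Let $\cl(f_b)\colon X\to Y$ be obtained by closing up the strands of $\Theta^b$ on the right.

The lowest nonzero term of $\Theta\one_\lambda$ is $\F^{(\lambda_i)}$ or $\E^{(-\lambda_i)}$. Closing up its identity gives a circle of degree zero, which is a nonzero scalar $\theta_\lambda$ by (S3). Put
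\[
\Tr(f)=\theta_\lambda^{-1}\sum_b(-1)^b\cl(f_b).
\]

\begin{lem}\label{lem:trace}
This sum is finite, $\Tr$ is a map of Hom-complexes, and $\Tr(g\Theta)=g$.
\end{lem}

\begin{proof}
Let $a=\lambda_i+b$. The cups and caps closing $\E^{(b)}$ have total degree $-2ab$, and those closing $\F^{(a)}$ have total degree $2ab$. So all the $\cl(f_b)$ have the same degree. They factor through the weight $\lambda+b\alpha_i$, so they vanish for $b\gg0$ by Lemma~\ref{lem:large} and the symmetry $\rho$.

In $\Tr(df\mp fd)$, the terms containing the differential of $\Theta$ cancel in pairs, because that differential slides around the closure and the sign $(-1)^b$ alternates. What remains is $d\Tr(f)\mp\Tr(f)d$.

Finally, the closure of the identity of $\Theta^b$ contains a circle of degree $-2ab$. By (S1) it vanishes unless $ab=0$, that is, unless $\Theta^b$ is the lowest term.
\end{proof}

\begin{defn}
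For a 2-morphism $f\colon X\to Y$ of $\U$, set
\begin{equation}\label{eq:T2}
\T(f)=\Tr\bigl(\phi_Y\circ\Theta f\circ\phi_X^{-1}\bigr)\colon\T(X)\to\T(Y).
\end{equation}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ff} and Lemma~\ref{lem:trace}, $\Tr$ is the inverse of $g\mapsto g\Theta$ on homotopy classes. So $\T(f)$ is the unique homotopy class with
\begin{equation}\label{eq:char}
(\T(f)\Theta)\circ\phi_X=\phi_Y\circ(\Theta f).
\end{equation}
By uniqueness, $\T$ is linear and respects shifts, identities and vertical composition. If $f'\colon X'\to Y'$ is horizontally composable with $f$, then \eqref{eq:phi} and \eqref{eq:char} give
\[
\phi_{YY'}\circ\Theta(f\otimes f')
=(\T(Y)\phi_{Y'})\circ(\T(f)\otimes\Theta f')\circ(\phi_XX')
=(\T(f)\otimes\T(f'))\Theta\circ\phi_{XX'}.
\]
So $\T$ respects horizontal composition as well, and it is a 2-functor $\U\to\Com(\Ud)$. It extends to $\Ud$ because the target is idempotent complete.

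The induced map on $K_0$ is a $\Z[q,q^{-1}]$-algebra homomorphism. Comparing \eqref{eq:T1} with \eqref{eq:lusztig}, it agrees with $T'_{i,+1}$ on elements that generate $\Uq$ over $\mathbb Q(q)$. Hence it equals $T'_{i,+1}$.
\end{proof}

\section{Proof that the operator is well defined}\label{sec:proof}

It remains to prove Propositions~\ref{prop:move} and~\ref{prop:ff}.

\subsection{A null-homotopy}
For $m\ge0$, let $H_m=\varepsilon x^m(\Delta\otimes\Delta)\colon\F^{(a)}\E^{(b)}\to\F^{(a-1)}\E^{(b-1)}$ split off the two innermost strands and join them by a cap with $m$ dots. It is zero if $ab=0$.

\begin{lem}\label{lem:vanish}
On each term of $\Theta_n\one_\lambda$ we have
\begin{equation}\label{eq:homotopy}
dH_m+H_md=\sum_{u+r+v=\lambda_i-n+m+1}h_u\otimes B_r\otimes h_v.
\end{equation}
In particular, $\Theta_n\one_\lambda$ is contractible if $n>\lambda_i$.
\end{lem}

\begin{proof}
Consider the term $\F^{(a)}\one_\nu\E^{(b)}$, where $a-b=n$ and $\nu_i=\lambda_i+2b$. Suppose first that $a,b\ge1$. By \eqref{eq:square} and its rotation,
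\[
dH_m+H_md=(\mu\otimes\mu)\,(\eta\varepsilon x^m+W_m)\,(\Delta\otimes\Delta),
\qquad W_m=(\F\varepsilon\E)(\tau\otimes x_1^m\tau)(\F\eta\E),
\]
where the middle factor acts on the innermost strands $\F\one_\nu\E$. We claim that
\[
\eta\varepsilon x^m+W_m=\sum_{u+r+v=\nu_i+m-1}y^uB_rx^v.
\]
Substitute $x_1^m\tau=\tau x_2^m+\sum_{v<m}x_1^{m-1-v}x_2^v$ into $W_m$. By \eqref{eq:sl2}, the first summand together with $\eta\varepsilon x^m$ gives the terms with $v\ge m$. The other summands are dotted curls on $\F$, and by the rotation of \eqref{eq:curl} they give the terms with $v<m$. This proves the claim. Now \eqref{eq:digon} turns $y^u$ into $h_{u-a+1}$ and $x^v$ into $h_{v-b+1}$, which gives \eqref{eq:homotopy}.

If $ab=0$, then $dH_m=0$. If exactly one of $a,b$ is zero, \eqref{eq:square} writes $H_md$ as a curl with $m$ dots between a split and a merge, and \eqref{eq:homotopy} follows from \eqref{eq:curl} and \eqref{eq:digon}. If $a=b=0$, then \eqref{eq:homotopy} is \eqref{eq:bubble}.

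For $n>\lambda_i$ take $m=n-\lambda_i-1$. The right side of \eqref{eq:homotopy} is then the nonzero scalar $B_0$.
\end{proof}

\subsection{The double complex}
By associativity, merging on the left and on the right gives chain maps $\mu\colon\F^{(a)}\Theta_{n-a}\to\Theta_n$ and $\mu\colon\Theta_{n+1}\E\to\Theta_n$. They are homogeneous; for example, $\F\Theta_n\to\Theta_{n+1}$ has degree $-n$. Their adjoints are chain maps
\[
\kappa_a\colon\Theta_{n-a}\to\E^{(a)}\Theta_n,\qquad\kappa'\colon\Theta_{n+1}\to\Theta_n\F.
\]
Thus $\kappa=\kappa_1$ and $\kappa'$ insert the cup $\eta'$ on the left and on the right respectively, and merge one of its ends. The symmetry $\rho$ exchanges them. Since splits are rotated merges, associativity also gives
\begin{equation}\label{eq:kappa}
\Delta\circ\kappa_a=(\E\kappa_{a-1})\circ\kappa\colon\Theta_{n-a}\to\E\E^{(a-1)}\Theta_n.
\end{equation}

\begin{prop}\label{prop:double}
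(a) There is a homotopy equivalence $\omega(\Theta\one_{-\lambda})\simeq\Theta\one_\lambda[-\lambda_i]\la\lambda_i\ra$.

(b) For every $a\in\Z$, the map $\kappa_a\colon\Theta_{\lambda_i-a}\one_\lambda\to\E^{(a)}\Theta\one_\lambda$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Let $\Xi_n$ be the double complex with terms
\[
\Xi_n^{r,b}=\E^{(r)}\F^{(n+r+b)}\E^{(b)}\one_\lambda\,\la r+b-rb+(\lambda_i-n)(b-r)\ra,\qquad r,b\ge0.
\]
One differential inserts $\eta$ between the last two factors and merges. The other inserts $\eta'$ between the first two factors and merges. They commute by associativity in the middle factor. Up to shifts, and by Lemma~\ref{lem:vanish}:
\begin{itemize}
\item column $r$ is $\E^{(r)}\Theta_{n+r}\one_\lambda$, which is contractible if $r>\lambda_i-n$;
\item row $b$ is $\omega(\Theta_{-n-b}\one_{-\lambda-b\alpha_i})\,\E^{(b)}$, which is contractible if $b>n-\lambda_i$.
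\end{itemize}

(a) Take $n=\lambda_i$. By Lemma~\ref{lem:hom}, the projections of the total complex onto column $0$ and onto row $0$ are both homotopy equivalences. Column $0$ is $\Theta\one_\lambda$, and row $0$ is $\omega(\Theta\one_{-\lambda})[\lambda_i]\la-\lambda_i\ra$.

(b) For $a<0$ this is Lemma~\ref{lem:vanish}, and $\kappa_0$ is the identity. Let $a\ge1$ and argue by induction. By \eqref{eq:kappa}, the maps $\E^{(r)}\kappa_{a-r}$ on the columns form a map of double complexes
\[
\Xi_{\lambda_i-a}\to K_a\Theta\one_\lambda.
\]
The source is contractible because all its rows are, and the target is contractible by Lemma~\ref{lem:koszul}. So the cone is contractible. The columns $r\ge1$ of the cone are contractible by induction. By Lemma~\ref{lem:hom}, so is column $0$, which is $\Cone(\kappa_a)$.
\end{proof}

\subsection{Moving generators past \texorpdfstring{$\Theta$}{Theta}}

\begin{proof}[Proof of Proposition~\ref{prop:move}]
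\emph{The generator $\F$.} With their shifts restored, $\kappa'$ and $\kappa$ are maps
\[
\Theta\F\one_\lambda[1]\la-\lambda_i\ra\xleftarrow{\ \kappa'\ }\Theta_{\lambda_i-1}\one_\lambda\xrightarrow{\ \kappa\ }\E\Theta\one_\lambda.
\]
Indeed, the term $b$ of the middle complex has shift $\la2b\ra$, and on it the diagrams $\kappa'$ and $\kappa$ have degrees $1-\lambda_i-b$ and $-b$. Proposition~\ref{prop:double}(b) says that $\kappa$ is an equivalence for every $\lambda$. Applying $\rho$, so is $\kappa'$. We take $\phi_\F=\kappa\circ(\kappa')^{-1}$, shifted by $[-1]\la\lambda_i\ra$.

\smallskip\noindent\emph{The generator $\F_k$.} For $\ell\ne i$, let $\beta\colon\F_\ell\Theta_n\to\Theta_n\F_\ell$ cross the $\ell$-strand past all the $i$-strands. By the mixed relations, $\beta$ commutes with merges. It also commutes with $\eta$, since the two extra crossings form a bigon with oppositely oriented sides. So $\beta$ is a chain map. For $\ell=k$ all its crossings are invertible, and we take $\phi_{\F_k}=\beta^{-1}$.

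\smallskip\noindent\emph{The generator $\F_j$.} Here $\beta\colon\F_j\Theta_n\to\Theta_n\F_j$ has degree $n$, and $\Theta\F_j\one_\lambda=\Theta_{\lambda_i+1}\F_j\one_\lambda$. Consider the sequence of complexes with source $\lambda$
\begin{equation}\label{eq:ses}
0\to\F_j\F\Theta\la-1\ra\xrightarrow{\ f\ }\F\F_j\Theta\oplus\F_j\Theta_{\lambda_i+1}\la-1-\lambda_i\ra\xrightarrow{\ g\ }\Theta\F_j\to0,
\end{equation}
where $f=(\tau,\mu)$ and $g=(\mu\circ\F\beta,\,-\beta)$. We have $gf=0$ because $\beta$ commutes with merges.

We claim that \eqref{eq:ses} is split exact in each homological degree $b$. Put $a=\lambda_i+1+b$ and identify $\E^{(b)}\F_j$ with $\F_j\E^{(b)}$. The sequence in degree $b$ is then
\begin{equation}\label{eq:serreterm}
0\to\F_j\F\F^{(a-1)}\la-1\ra\xrightarrow{\ f\ }\F\F_j\F^{(a-1)}\oplus\F_j\F^{(a)}\la-a\ra\xrightarrow{\ g\ }\F^{(a)}\F_j\to0
\end{equation}
composed with $\E^{(b)}\la b\ra$. The claim is clear for $a\le0$, so let $a\ge1$. Number the $i$-strands from the left and put $Q_r=t_{ij}y_r+t_{ji}z$.

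The maps $\mu Q_1^v$ for $0\le v<a$ all factor through $f$: for $v=0$ through its second component, and for $v\ge1$ through its first, because $Q_1=\tau^2$. By \eqref{eq:coords} and a triangular change of basis, these maps together form an isomorphism. So $f$ is split injective.

Next, map $\F^{(a)}\F_j$ to $\F\F_j\F^{(a-1)}$ by a split followed by crossings. Composing with $g$ gives $\mu\,Q_2\cdots Q_a\,\Delta$. The identity $e_s(y_2,\dots,y_a)=\sum_v(-y_1)^ve_{s-v}(y_1,\dots,y_a)$ for elementary symmetric polynomials writes $Q_2\cdots Q_a$ as a polynomial in $y_1$ over $\Bbbk[y_1,\dots,y_a]^{S_a}[z]$ with leading term $(-t_{ij}y_1)^{a-1}$. By \eqref{eq:digon} the composite is $\pm t_{ij}^{a-1}$. So $g$ is split surjective.

A complement to the image of $f$ in the kernel of $g$ has class
\[
F_iF_jF_i^{(a-1)}+q^{-a}F_jF_i^{(a)}-q^{-1}[a]F_jF_i^{(a)}-F_i^{(a)}F_j.
\]
This is zero by \eqref{eq:serre}, since $q^{-1}[a]=[a-1]+q^{-a}$. So the complement is zero, which proves the claim.

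By Lemma~\ref{lem:vanish}, $\Theta_{\lambda_i+1}\one_\lambda$ is contractible. Hence the two natural maps
\[
\Theta\F_j\longleftarrow\Cone(f)\longrightarrow\Cone(\tau\Theta)=\T(\F_j)\Theta
\]
are termwise split surjections with contractible kernels. They define $\phi_{\F_j}$.

\smallskip\noindent\emph{The generators $\E_\ell$.} Apply $\omega$ to $\phi_{\F_\ell\one_{-\lambda}}$ and use Proposition~\ref{prop:double}(a) on both sides. This gives
\[
\Theta\E_\ell\one_\lambda\simeq\omega\bigl(\T(\F_\ell\one_{-\lambda})\bigr)[\,i\cdot\ell\,]\la-i\cdot\ell\ra\;\Theta\one_\lambda.
\]
By \eqref{eq:T1}, the complex in front of $\Theta$ is isomorphic to $\T(\E_\ell\one_\lambda)$ in each of the cases $\ell=i,j,k$.

\smallskip
All the contractions and splittings used here have been written down, so the formulas in the proof of Lemma~\ref{lem:hom} give $\phi_X$ and its inverse explicitly.
\end{proof}

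\subsection{Full faithfulness}

\begin{proof}[Proof of Proposition~\ref{prop:ff}]
By the symmetry $\rho$ it suffices to treat the first map. By induction on the lengths of the complexes and the five lemma, it suffices to show that
\begin{equation}\label{eq:qis}
\Hom(X,Y)\to\Hom^\bullet(\Theta X,\Theta Y)
\end{equation}
is a quasi-isomorphism when $X,Y$ are 1-morphisms of $\Ud$ with target $\lambda$. Here $\Hom^\bullet$ is the Hom-complex.

By Lemma~\ref{lem:large}, the cone of \eqref{eq:qis} is the inverse limit over $N$ of the same cones formed modulo $J_N$, and the transition maps are surjective. An inverse limit of a tower of surjections of acyclic complexes is acyclic \cite[\S3.5]{Wei}. So we may work modulo a fixed $J_N$. Diagrams of colour $i$ still act on the left, and now $\E^{(b)}X$ and $\E^{(b)}Y$ vanish for $b\gg0$.

Let $\mathcal H$ be the complex of families $f=(f_n)_{n\in\Z}$, with $f_n\in\Hom^\bullet(\Theta_nX,\Theta_nY)$, that commute with the merges $\F\Theta_n\to\Theta_{n+1}$. The map \eqref{eq:qis} factors as
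\[
\Hom(X,Y)\xrightarrow{\ \iota\ }\mathcal H\xrightarrow{\ \pi\ }\Hom^\bullet(\Theta X,\Theta Y),\qquad\iota(g)=(\Theta_ng)_n,\quad\pi(f)=f_{\lambda_i}.
\]
Let $\mathcal H^{b,m}$ consist of the families of maps from homological degree $b$ to homological degree $m$. Such a family is freely determined by its member $f_{-b}$, whose source is $\E^{(b)}X$: the other members are $f_{a-b}=\mu\circ\F^{(a)}f_{-b}$. Together with adjunction, this gives
\begin{equation}\label{eq:H}
\mathcal H^{b,m}\cong\Hom(\E^{(b)}X,\F^{(m-b)}\E^{(m)}Y)\cong\Hom(\E^{(m-b)}\E^{(b)}X,\E^{(m)}Y),
\end{equation}
with shifts omitted. Thus $\mathcal H$ is the total complex of a finite double complex with differentials $f\mapsto df$ and $f\mapsto fd$. We examine it in both directions.

Fix $b$ and put $a=\lambda_i+b$. Under the first isomorphism in \eqref{eq:H}, $\pi$ becomes
\[
\Hom^\bullet(\E^{(b)}X,\Theta_{-b}Y)\to\Hom^\bullet(\F^{(a)}\E^{(b)}X,\Theta Y)\cong\Hom^\bullet(\E^{(b)}X,\E^{(a)}\Theta Y).
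\]
This is composition with $\kappa_a$, so it is a quasi-isomorphism by Proposition~\ref{prop:double}(b). Hence $\pi$ is a quasi-isomorphism.

Now fix $m$. For $f\in\mathcal H^{b+1,m}$, the member $(fd)_{-b}$ is $\mu\circ\F f_{-b-1}\circ\eta$. Under the second isomorphism in \eqref{eq:H}, the differential $f\mapsto fd$ is therefore precomposition with
\[
\E^{(m-b)}\E^{(b)}\xrightarrow{\ \Delta\ }\E^{(m-b-1)}\E\,\E^{(b)}\xrightarrow{\ \mu\ }\E^{(m-b-1)}\E^{(b+1)}.
\]
So $\mathcal H^{\bullet,m}\cong\Hom^\bullet(K'_mX,\E^{(m)}Y)$, which is acyclic for $m\ge1$ by Lemma~\ref{lem:koszul}. Hence the projection $\mathcal H\to\mathcal H^{\bullet,0}=\Hom(X,Y)$ is a quasi-isomorphism. It is left inverse to $\iota$, so $\iota$ is a quasi-isomorphism too.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Values of \texorpdfstring{$\T$}{T} on generating 2-morphisms}\label{app}

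This appendix is not needed for Theorem~\ref{thm:main}. It compares \eqref{eq:T2} with the table in \cite[\S4.2]{ALLR}.

\begin{prop}
(a) $\T$ is bijective on spaces of 2-morphisms.

(b) $\T$ sends the dot on $\E_\ell$ or $\F_\ell$ to the dot on the $\ell$-labelled strand in each term of \eqref{eq:T1}.

(c) Let $\mathcal S$ be a graded linear 2-functor that agrees with $\T$ on 1-morphisms and on dots, such as the one in \cite{ALLR}. On each crossing, cup and cap, $\mathcal S$ is a nonzero scalar multiple of $\T$.
\end{prop}

\begin{proof}
(a) This follows from \eqref{eq:char} and the two bijections in Proposition~\ref{prop:ff}.

(b) For $\ell\ne i$, all the maps defining $\phi_{\F_\ell}$ commute with the dot on the $\ell$-strand. For $\ell=i$, let $p$ act on each $\F^{(a)}\E^{(b)}$ by $\sum_{u+r+v=1}h_u\otimes B_r\otimes h_v$. The bubble slide relation \cite{BHLW} reads $B_1\E=\E B_1-2B_0x$, so $p$ is a chain endomorphism of every $\Theta_n$. It is null-homotopic on $\Theta$ by \eqref{eq:homotopy} with $m=0$. Sliding $h_1$ through a merge gives
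\[
(\E p)\kappa=\kappa p+B_0\,x\kappa,\qquad(p\F)\kappa'=\kappa'p+B_0\,y\kappa'.
\]
So up to homotopy, $\kappa$ and $\kappa'$ identify the dots on $\E\Theta$ and $\Theta\F$ with the same endomorphism $-B_0^{-1}p$ of $\Theta_{\lambda_i-1}\one_\lambda$. This proves the statement for $\F$. The statement for $\E_\ell$ follows by applying $\omega$.

(c) By (S1), each crossing, cup or cap spans the space of 2-morphisms of its degree. By (a), its image under $\mathcal S$ is a multiple of its image under $\T$. Suppose the multiple is zero. Then the zigzag, nilHecke or quadratic relation forces $\mathcal S$ to kill the identity of a word or a nontrivial linear combination of dots. Such 2-morphisms are nonzero \cite{We}, and on them $\mathcal S$ agrees with $\T$. This contradicts (a).
\end{proof}

\begin{thebibliography}{ALLR}

\bibitem[ALLR]{ALLR} M.~T.~Abram, L.~Lamberto-Egan, A.~D.~Lauda and D.~E.~V.~Rose, \emph{Categorification of the internal braid group action for quantum groups I: 2-functoriality}, arXiv:2205.04598.

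\bibitem[BHLW]{BHLW} A.~Beliakova, K.~Habiro, A.~D.~Lauda and B.~Webster, \emph{Cyclicity for categorified quantum groups}, J. Algebra 452 (2016); arXiv:1506.04671.

\bibitem[BKL]{BKL} A.~Beliakova, M.~Khovanov and A.~D.~Lauda, \emph{A categorification of the Casimir of quantum $\mathfrak{sl}(2)$}, Adv. Math. 230 (2012).

\bibitem[BE]{BE} J.~Brundan and A.~P.~Ellis, \emph{Super Kac--Moody 2-categories}, Proc. Lond. Math. Soc. 115 (2017).

\bibitem[C]{C} S.~Cautis, \emph{Clasp technology to knot homology via the affine Grassmannian}, Math. Ann. 363 (2015); arXiv:1207.2074.

\bibitem[CK]{CK} S.~Cautis and J.~Kamnitzer, \emph{Braiding via geometric Lie algebra actions}, Compos. Math. 148 (2012).

\bibitem[CLS]{CLS} S.~Cautis, A.~D.~Lauda and J.~Sussan, \emph{Curved Rickard complexes and link homologies}, arXiv:1901.08195.

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).

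\bibitem[HRW]{HRW} M.~Hogancamp, D.~E.~V.~Rose and P.~Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.

\bibitem[KL]{KL} M.~Khovanov and A.~D.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. 1 (2010); arXiv:0807.3250.

\bibitem[KLMS]{KLMS} M.~Khovanov, A.~D.~Lauda, M.~Mackaay and M.~Sto\v{s}i\'c, \emph{Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$}, Mem. Amer. Math. Soc. 219 (2012); arXiv:1006.2866.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[M]{M} P.~J.~McNamara, \emph{On a braid group action}, arXiv:2308.01762.

\bibitem[Ro]{Ro} D.~E.~V.~Rose, \emph{A note on the Grothendieck group of an additive category}, arXiv:1109.2040.

\bibitem[R]{R} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[V]{V} L.~Vera, \emph{Faithfulness of simple 2-representations of $\mathfrak{sl}_2$}, arXiv:2011.13003.

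\bibitem[Wa]{Wa} J.~Wang, \emph{Colored $\mathfrak{sl}(N)$ homology and $SU(N)$ representations}, arXiv:2211.08409.

\bibitem[We]{We} B.~Webster, \emph{Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.

\bibitem[Wei]{Wei} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
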